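\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{introex}{Example}
\renewcommand{\theintroex}{\Alph{introex}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Uc}{\mathcal U}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\renewcommand{\gg}{\mathfrak g}
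\newcommand{\hg}{\mathfrak h}
\newcommand{\rg}{\mathfrak r}
\newcommand{\ie}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ClH}{ClH}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Strong $C^*$-rigidity of complex semisimple groups]
{Strong $C^*$-rigidity of the complex semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip4pt

\begin{abstract}
We show that the topology of the unitary dual determines a connected complex semisimple Lie group, up to local isomorphism, among all connected locally compact groups. Hence the Morita equivalence class of its full group $C^*$-algebra does so too. The Dynkin diagram is recovered from the way in which the complementary series end.
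\end{abstract}

\maketitle

\section{Introduction}

Regarded merely as a topological space, the unitary dual $\widehat G$ of a locally compact group is a coarse invariant. It depends only on the Morita equivalence class of the full group $C^*$-algebra $C^*(G)$, and it records neither dimensions nor tensor products of representations. For a compact semisimple Lie group it is a countable discrete space, although the degrees of the irreducible representations do determine the Lie algebra, by a theorem of Larsen \cite{La04}.

For noncompact groups the topology can say more. I.~and D.~Belti\c t\u a studied the case of nilpotent groups in \cite{BB21}. They then proved that a Heisenberg group is determined among the 1-connected Lie groups by its $C^*$-algebra \cite{BB24}, and even by its unitary dual \cite{BB25}. They also found nilpotent groups that are not determined by their duals, and asked which other 1-connected Lie groups are \cite[Sect.~7]{BB25}.

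We prove that all complex semisimple groups have this property, and that the group they are compared with need not be assumed to be a Lie group.

\begin{theorem}\label{main}
Let $H$ be a connected complex semisimple Lie group and $G$ a connected locally compact group. If $\widehat G$ is homeomorphic to $\widehat H$, then $G$ is a Lie group and the real Lie algebras $\gg$ and $\hg$ are isomorphic.
\end{theorem}

\begin{corollary}\label{cor}
Let $G$ and $H$ be 1-connected Lie groups, with $H$ complex semisimple. Then $G\simeq H$ if and only if $C^*(G)$ and $C^*(H)$ are Morita equivalent, and if and only if $\widehat G$ and $\widehat H$ are homeomorphic.
\end{corollary}

The theorem is sharp in two respects.

\begin{introex}
One cannot conclude that $G\simeq H$. The duals of $\SL_2(\CC)$ and $\mathrm{PSL}_2(\CC)$ both consist of the same non-Hausdorff component together with countably many lines (Example~\ref{SL2}).
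\end{introex}

\begin{introex}
One cannot use the reduced dual. In the notation of Section~\ref{sect:complex}, it is the disjoint union of the spaces $E/W_\mu$ for $\mu\in\Lambda/W$. If $H$ has rank $r\ge2$, this gives infinitely many copies of $\RR^r$ and infinitely many closed half-spaces, so only the rank is remembered.
\end{introex}

The information therefore lies in the nontempered representations. We avoid classifying them by looking only at the part of the dual that has maximal dimension. We attach a directed graph $\Gamma(X)$ to a topological space $X$, recording how its top-dimensional pieces abut on one another, and argue as follows.
\begin{enumerate}[{Step 1:}]
\item The vertices of $\Gamma(\widehat H)$ are the Weyl group orbits of weights, and its arrows are $\mu\to\mu+\alpha$, where $\alpha$ is a root orthogonal to $\mu$ (Proposition~\ref{graph}).
\item This graph determines the root system (Proposition~\ref{comb}).
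\item A connected Lie group with the same dual as $H$ is complex semisimple (Proposition~\ref{recog}).
\end{enumerate}

The link between the topology of the dual and limits of characters goes back to Fell \cite{Fe60} and Mili\v ci\'c \cite{Mi73,Mi74}. Step~1 requires some control of the irreducible unitary spherical principal series. These were studied for split real and $p$-adic groups by Barbasch and Ciubotaru \cite{BC05}, to whom we owe the idea of deforming a parameter to a wall of the Weyl chamber. Ciubotaru \cite{Ci26} has recently described them as a union of alcoves, including the complex groups of simply laced and symplectic type. We need less information, but for all complex groups, and obtain it directly in Lemma~\ref{alcove}. The graph found in Step~1 was introduced in combinatorics by Galashin, Hopkins, McConville, and Postnikov \cite{GHMP}, as \emph{unlabeled central-firing}.

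Section~\ref{sect:top} defines $\Gamma(X)$. Section~\ref{sect:ps} locates the top-dimensional part of the dual of a reductive group. The three steps occupy Sections \ref{sect:complex}, \ref{sect:comb}, and~\ref{sect:recog}, and Section~\ref{sect:proof} combines them.

\subsection*{General notation and terminology}
A 1-connected group is a connected group with trivial fundamental group. Gothic letters denote Lie algebras. A \emph{reductive group} is a connected Lie group with reductive Lie algebra, with no restriction on its centre. We identify an irreducible unitary representation of such a group with its infinitesimal equivalence class. Duals of connected Lie groups are second countable, so their topology is described by sequences. Dimension means covering dimension \cite{HW41}.

\section{Regions of a topological space}\label{sect:top}

An \emph{$m$-cube} in a topological space $X$ is a subset homeomorphic to $[0,1]^m$. It need not be closed, since $X$ need not be Hausdorff. As in \cite{BB25}, $\ClH(X)$ denotes the set of closed, connected, Hausdorff subsets of $X$.

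\begin{definition}
Let $d=d(X)$ be the supremum of the integers $m$ for which $X$ contains a closed $m$-cube, and assume $1\le d<\infty$. Let $Y(X)$ be the union of all closed $d$-cubes in $X$.

The \emph{regions} of $X$ are the classes of the smallest equivalence relation on $Y(X)$ for which every member of $\ClH(X)$ contained in $Y(X)$ lies in a single class. The directed graph $\Gamma(X)$ has the regions as vertices. It has an arrow $\Omega\to\Omega'$ if $\Omega\ne\Omega'$ and $\overline\Omega\cap\Omega'$ contains a $(d-1)$-cube.
\end{definition}

\begin{remark}\label{clopen}
Regions are connected. Hence, if $X'\subseteq X$ is clopen and $d(X')=d(X)$, then $Y(X')=Y(X)\cap X'$ and $\Gamma(X')$ is a union of connected components of $\Gamma(X)$.
\end{remark}

\begin{example}\label{SL2}
Let $X$ be the dual of $\SL_2(\CC)$, described in \cite{Fe60}. The nonspherical principal series form lines $\Omega_1,\Omega_2,\dots$. The spherical principal and complementary series together form one more line $\Omega_0$. At one of its ends, $\Omega_0$ converges both to the trivial representation and to a point of $\Omega_2$. The regions are the sets $\Omega_j$, and the only arrow is $\Omega_0\to\Omega_2$. The dual of $\mathrm{PSL}_2(\CC)$ is obtained by deleting the lines with odd index.
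\end{example}

\section{Results on principal series}\label{sect:ps}

Let $G$ be a reductive group with centre $Z$. Write $G=KAN$, where $K$ is the preimage of a maximal compact subgroup of $G/Z$ and $\ag\subseteq[\gg,\gg]$. Let $M$ be the centralizer of $A$ in $K$. We have $K\simeq K_c\times\RR^q$ with $K_c$ compact, and we set
\[
n(G):=\dim\ag+q .
\]
Let $\Cc\simeq\RR^q$ be the group of unitary characters of $K$ trivial on $K_c$. Since $K/Z$ is compact, the restriction map $\Cc\to\widehat Z$ is a local homeomorphism. Since $M/Z$ is compact, $\widehat M$ consists of finite-dimensional representations. It is a countable disjoint union of orbits of $\Cc$, acting by twisting, and is thus a $q$-dimensional manifold.

For $p=(\sigma,\nu)\in\Pc:=\widehat M\times\ag_\CC^*$, let $I(p):=\Ind_{MAN}^G(\sigma\otimes\ee^\nu\otimes1)$, with normalized induction. Let $\JH(p)$ be the set of its irreducible subquotients, and put
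\[
\Uc:=\{p\in\Pc\mid I(p)\text{ is irreducible and unitarizable}\}.
\]
We use three classical facts, none of which requires $Z$ to be finite.
\begin{enumerate}[(P1)]
\item Every $\pi\in\widehat G$ belongs to some $\JH(p)$ (\cite[Ch.~9]{Di74}, \cite{BeBe83}).
\item If $\nu\in\ie\ag^*$ is regular, then $I(\sigma,\nu)$ is irreducible (\cite{Br56}, \cite{Wo74}).
\item For $f\in C_c^\infty(G)$, the operator $I(p)(f)$ is of trace class, and its trace is continuous in $p$, by the integral formula for induced characters.
\end{enumerate}

Let $\mathfrak j\subseteq\mathfrak m\oplus\ag$ be a Cartan subalgebra of $\gg$, with complex Weyl group $W_\CC$. The infinitesimal character of $I(\sigma,\nu)$ is $\lambda_\sigma+\nu$, where $\lambda_\sigma$ is that of $\sigma$. Taking infinitesimal and central characters gives two maps, both denoted by $\chi$, from $\Pc$ and from $\widehat G$ to the metrizable space $(\mathfrak j_\CC^*/W_\CC)\times\widehat Z$.

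On $\Pc$, the map $\chi$ is proper with finite fibres, because only finitely many $\sigma$ have given $\sigma|_Z$ and bounded $\lambda_\sigma$. Locally it is an embedding followed by the quotient by $W_\CC$. Therefore
\begin{equation}\label{pieces}
\Pc\text{ is a countable union of compact sets on which }\chi\text{ is injective.}
\end{equation}
On $\widehat G$, the map $\chi$ is continuous \cite{BD60}. By (P1) its fibres are countable. They are finite if $Z$ is finite, since each $I(p)$ then has finite length.

For finite $Z$ the next lemma follows from the results of \cite{Mi73,Mi74}. We include a proof that works for any centre.

\begin{lemma}\label{limits}
Let $(p_j)$ be a sequence in $\Uc$.
\begin{enumerate}[\rm(i)]
\item If $(I(p_j))$ converges in $\widehat G$, then $(p_j)$ has a subsequence converging in $\Pc$.
\item If $p_j\to p$, then $\JH(p)\subseteq\widehat G$. The sequence $(I(p_j))$ converges to every point of $\JH(p)$ and has no other cluster points.
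\end{enumerate}
Consequently, $I\colon\Uc\to\widehat G$ is continuous and takes compact sets to closed Hausdorff sets.
\end{lemma}

\begin{proof}
Assertion (i) follows from properness of $\chi$, and the last assertion follows from~(ii). To prove (ii), put $\pi_j:=I(p_j)$ and $\Theta(f):=\tr I(p)(f)=\lim_j\tr\pi_j(f)$. Then $\Theta$ is a positive trace on the convolution $*$-algebra $\Dc:=C_c^\infty(G)$.

Let $\zeta$ be the central character of $I(p)$. Averaging over $Z$ maps $\Dc$ onto the $*$-algebra $\Dc_\zeta$ of smooth $\zeta^{-1}$-equivariant functions with compact support modulo $Z$, and $\Theta$ factors through $\Dc_\zeta$. Let $e$ be the self-adjoint idempotent attached to a finite set of $K$-types with central character $\zeta$, and put $\Bc:=e\Dc_\zeta e$. The nonzero spaces $ex$, for $x\in\JH(p)$, are finitely many pairwise inequivalent finite-dimensional simple $\Bc$-modules. On $\Bc$ we have $\Theta=\sum_xm_x\tr_{ex}$, with multiplicities $m_x\ge1$. The null space $\Nc\subseteq\Bc$ of $\Theta$ is a $*$-ideal, and Burnside's theorem gives $\Bc/\Nc\simeq\prod_x\End(ex)$. This finite-dimensional $*$-algebra has a faithful positive trace, so it is a $C^*$-algebra.

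Given $x\in\JH(p)$, choose $e$ with $ex\ne0$. Choose $b\in\Dc$ whose image in $\Dc_\zeta$ lies in $\Bc$ and represents a minimal projection of the summand $\End(ex)$. Then
\[
f\mapsto\Theta(b^*fb)=\lim_j\tr\bigl(\pi_j(b)^*\pi_j(f)\pi_j(b)\bigr)
\]
is a nonzero $K$-finite matrix coefficient of $x$. It is also a limit of uniformly bounded positive functionals on $C^*(G)$ associated with the $\pi_j$. So $x$ is unitarizable and is weakly contained in every subsequence of $(\pi_j)$, that is, $\pi_j\to x$.

Conversely, a cluster point $\pi$ has central character $\zeta$. By lower semicontinuity of traces \cite[3.5.9]{Di64}, it satisfies $\tr\pi(f^*f)\le\Theta(f^*f)$. If we choose $e$ with $e\pi\ne0$, then $e\pi$ is a simple $\Bc/\Nc$-module. Thus $e\pi\simeq ex$ for some $x\in\JH(p)$, and $\pi=x$.
\end{proof}

\begin{lemma}\label{dim}
Let $B\subseteq\widehat G$ be an $m$-cube and let $S\subseteq\Pc$ be $\sigma$-compact with $\dim S<m$. Then $B\cap\bigcup_{p\in S}\JH(p)$ is meagre in $B$.
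\end{lemma}

\begin{proof}
By \eqref{pieces}, $\chi(S)$ is a countable union of compact sets $F$ with $\dim F<m$. If some closed set $B\cap\chi^{-1}(F)$ had interior in $B$, then $\chi$ would map an $m$-cube into $F$ with countable, hence zero-dimensional, fibres. This contradicts Hurewicz's theorem on maps that lower dimension \cite[Thm.~VI~7]{HW41}.
\end{proof}

\begin{proposition}\label{top}
Let $n:=n(G)\ge1$.
\begin{enumerate}[\rm(i)]
\item We have $d(\widehat G)=n$.
\item For all $x$ in a residual subset of any $n$-cube in $\widehat G$, every $I(p)$ with $x\in\JH(p)$ is irreducible. In particular $x\in I(\Uc)$.
\item If $x\in Y(\widehat G)$, then $\JH(p)=\{x\}$ for some $p\in\Pc$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Hermitian dual of $I(\sigma,\nu)$ is $I(\sigma,-\bar\nu)$. So if $\JH(\sigma,\nu)$ meets $\widehat G$, then
\[
\lambda_\sigma-\bar\nu=w(\lambda_\sigma+\nu)\quad\text{for some }w\in W_\CC .
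\]
In a chart $\Cc\times\ag_\CC^*$ of $\Pc$, this equation defines for each $w$ a real affine subspace $V$. Its slices with fixed $\sigma$ are totally real in $\ag_\CC^*$. Thus $\dim V\le n$, and by (P1) and Lemma~\ref{dim} there is no $(n+1)$-cube in $\widehat G$. On the other hand, (P2), \eqref{pieces}, and Baire's theorem give an $n$-cube in $\Uc$ on which $\chi$ is injective. Its image is a closed $n$-cube by Lemma~\ref{limits}. This proves (i).

In the same chart, realize all $I(p)$ on one space, with the same $K$-isotypic subspaces. Then $I(p)$ is irreducible if and only if, for each finite sum $F$ of isotypic subspaces, the compressions of the operators $I(p)(g)$ span $\End(F)$. For fixed $F$ this fails on a closed set $S_F$. By (P2), the slices of $S_F$ with fixed $\sigma$ are proper complex analytic subsets of $\ag_\CC^*$. If $\dim V=n$, then the slices of $V$ are translates of real forms of $\ag_\CC^*$, so $S_F\cap V$ has no interior in $V$. Hence $\dim(S_F\cap V)<n$ in all cases, and Lemma~\ref{dim} gives (ii).

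Finally, let $x$ belong to a closed $n$-cube $B$. By (ii) and Lemma~\ref{limits}(i), there is a sequence $p_j\to p$ with $p_j\in\Uc$, $I(p_j)\in B$, and $I(p_j)\to x$. Its set of limits is $\JH(p)$. As $B$ is closed and Hausdorff, this set is $\{x\}$.
\end{proof}

\begin{remark}\label{reduction}
For linear groups we will use the reduction to real infinitesimal character (\cite[\S3]{SV80}, \cite[Thm.~16.10]{Kn86}), in the following form. Let $\xi\in\ag^*$ and let $L$ be its centralizer in $G$. Consider the irreducible admissible representations of $L$ whose infinitesimal character has imaginary part $\xi$. Parabolic induction maps them injectively to irreducible representations of $G$, and it preserves both unitarizability and nonunitarizability.
\end{remark}

\section{On the topology of unitary duals of complex groups}\label{sect:complex}

In this section $H$ is a connected complex reductive algebraic group of rank $r\ge1$. Let $\Lambda$ be the character lattice of a maximal compact torus, $\Delta\subseteq\Lambda$ the root system, and $W$ the Weyl group. Fix a $W$-invariant inner product on $E:=\Lambda\otimes\RR$.

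Let $\Gamma(\Delta,\Lambda)$ be the directed graph with vertex set $\Lambda/W$ and with an arrow $W\mu\to W(\mu+\alpha)$ whenever $\alpha\in\Delta$ is orthogonal to $\mu$. Arrows are counted without multiplicity.

We write the parameters of principal series as $p=(\mu,\lambda)\in\Lambda\times E_\CC$, with $\Re\lambda$ in the span of $\Delta$. They are normalized so that the infinitesimal character is $(W\lambda^+,W\lambda^-)$, where $\lambda^\pm:=\lambda\pm\mu/2$. Put
\[
\Omega_\mu:=\{I(\mu,\lambda)\mid(\mu,\lambda)\in\Uc\}.
\]

\begin{proposition}\label{graph}
We have $d(\widehat H)=r$ and $Y(\widehat H)=I(\Uc)$. The regions of $\widehat H$ are the sets $\Omega_\mu$, and $W\mu\mapsto\Omega_\mu$ is an isomorphism $\Gamma(\Delta,\Lambda)\simeq\Gamma(\widehat H)$. Moreover, every sequence in $Y(\widehat H)$ that converges in $\widehat H$ has a cluster point in $Y(\widehat H)$.
\end{proposition}

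The proof is given at the end of the section. We recall the following parts of Zhelobenko's theory, cf.\ \cite{Du75}.
\begin{enumerate}[(C1)]
\item $\JH(p)$ depends only on $Wp$. Two irreducible principal series are equivalent only if their parameters are $W$-conjugate. In particular, an irreducible $I(\mu,\lambda)$ is Hermitian if and only if $(\mu,-\bar\lambda)\in W(\mu,\lambda)$.
\item $I(\mu,\lambda)$ is reducible if and only if there is $\alpha\in\Delta$ such that both $\langle\lambda^+,\alpha^\vee\rangle$ and $k:=\langle\lambda^-,\alpha^\vee\rangle$ are positive integers.
\item In that case $\JH(\mu+k\alpha,\lambda-k\alpha/2)\subseteq\JH(\mu,\lambda)$ and $|\mu+k\alpha|>|\mu|$.
\end{enumerate}
The parameter in (C3) is obtained by replacing $\lambda^-$ with $s_\alpha\lambda^-$.

Let $w\in W$ satisfy $w^2=1$ and $w\mu=\mu$, and let $E_w^\pm$ be its $(\pm1)$-eigenspaces in $E$. We call
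\[
S(\mu,w):=\{\mu\}\times(E_w^-\oplus\ie E_w^+)
\]
a \emph{sheet}. It has real dimension $r$. Since $w$ fixes $E_w^+$ pointwise, it belongs to the Weyl group of $\Delta_w:=\Delta\cap E_w^-$. So $\Delta_w$ spans $E_w^-$, has $-1$ in its Weyl group, and is orthogonal to $\mu$.

By (C2), irreducibility is an open condition. On the irreducible part of a sheet the invariant Hermitian forms, normalized on the lowest $K$-type, are nondegenerate and vary continuously. This gives the usual deformation principle:
\begin{equation}\label{deform}
\text{unitarizability is locally constant on the irreducible part of a sheet.}
\end{equation}

An \emph{alcove} of a root system is a connected component of the complement, in its real span, of the hyperplanes $\langle\cdot,\alpha^\vee\rangle=k$ with $k\in\ZZ$. We call $|k|$ the \emph{level} of such a hyperplane. An alcove is \emph{unitary} if the spherical principal series $I(0,\lambda)$ of the corresponding complex semisimple group is unitarizable for $\lambda$ in it.

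Call $(\mu,\lambda)\in S(\mu,w)$ \emph{regular} if no root outside $\Delta_w$ is orthogonal to $\Im\lambda$. At a regular point, (C2) shows that $I(\mu,\lambda)$ is reducible exactly when $\Re\lambda$ lies on a hyperplane of $\Delta_w$ of nonzero level. If the point is regular and $\Re\lambda$ lies in an alcove $C$ of $\Delta_w$, then Remark~\ref{reduction} gives
\begin{equation}\label{levi}
(\mu,\lambda)\in\Uc\iff C\text{ is unitary.}
\end{equation}

\begin{lemma}\label{alcove}
Assume $-1\in W$. Then every wall of a unitary alcove has level $0$ or $1$, and at least one wall has level $0$.
\end{lemma}

\begin{proof}
We use induction on $r$. A product of alcoves is unitary only if each factor is, so we may assume that $\Delta$ is irreducible. Its type is then $A_1$, $B_r$, $C_r$, $D_r$ with $r$ even, $E_7$, $E_8$, $F_4$, or $G_2$. A unitary alcove is a simplex
\[
C=\{\lambda\in E\mid\langle\lambda,a_i\rangle>k_i\text{ for }i=0,\dots,r\},
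\]
where the coroots $a_i$ form the extended Dynkin diagram of $\Delta^\vee$. If $n_i$ are its marks, then $\sum_in_ia_i=0$ and
\begin{equation}\label{marks}
\textstyle\sum_in_ik_i=-1 .
\end{equation}
Indeed, this holds for the fundamental alcove and is preserved by the affine Weyl group. In type $A_1$ the complementary series is given by $|\langle\lambda,\alpha^\vee\rangle|<1$, so $k_0,k_1\in\{0,-1\}$. Assume now $r\ge2$.

Step 1: \emph{If $a_j\perp a_i$, then $\langle\cdot,a_j\rangle>k_j$ is one of the inequalities defining a unitary alcove of $\Delta\cap a_i^\perp$.}

Write $a_i=\alpha^\vee$ and $w:=-s_\alpha$, so that $\Delta_w=\Delta\cap\alpha^\perp$. Let $\lambda$ be an interior point of the $i$th facet of $C$, and let $\lambda':=\lambda-k_i\alpha/2$ be its projection to $\alpha^\perp$. The only coroots with integral value at $\lambda$ are $\pm\alpha^\vee$. Hence $I(k_i\alpha,\lambda')$ is irreducible by (C2). It belongs to $\JH(0,\lambda)$, trivially if $k_i=0$ and by (C3) otherwise. So it is unitarizable by Lemma~\ref{limits}(ii).

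By \eqref{deform}, the regular point $(k_i\alpha,\lambda'+\ie t\alpha)$ of $S(k_i\alpha,w)$ belongs to $\Uc$ for small $t>0$. By \eqref{levi}, the open facet therefore projects into a unitary alcove $C'$ of $\Delta_w$. The $i$th and $j$th facets of $C$ meet in a face of dimension $r-2$, so $\langle\cdot,a_j\rangle=k_j$ is a wall of $C'$.

Step 2: \emph{We have $|k_j|\le1$ for all $j$.}

By Step~1 and induction, this holds unless the node $j$ is adjacent to all other nodes. Such a node exists only when $\Delta^\vee$ has type $B_2$, $G_2$, $B_3$, or $D_4$. It has mark $2$, and the other marks are, respectively,
\[
(1,1),\qquad(1,3),\qquad(1,1,2),\qquad(1,1,1,1).
\]
In these four cases each $a_l$ with $l\ne j$ spans a component of type $A_1$ of $\Delta^\vee\cap a_i^\perp$ for some $i$. (For $B_3$, take $a_i$ long.) Step~1 and the rank one case give $k_l\in\{0,-1\}$. Then \eqref{marks} gives $-1\le2k_j\le3$, so $k_j\in\{0,1\}$.

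Step 3: \emph{Some $k_i$ is zero.}

Otherwise all $k_i$ are odd, and \eqref{marks} shows that the Coxeter number $\sum_in_i$ is odd. But it is even in all the types listed above.
\end{proof}

\begin{lemma}\label{connected}
Every point of $\Uc$ lies in a sheet. For every $\mu\in\Lambda$, the set $\Uc\cap(\{\mu\}\times E_\CC)$ is nonempty and path connected.
\end{lemma}

\begin{proof}
Let $p=(\mu,\lambda)\in\Uc$. The common stabilizer $W'$ of $\mu$ and $\Im\lambda$ is a reflection group, and $-\Re\lambda\in W'\Re\lambda$ by (C1). Choose a chamber of $W'$ for which $\Re\lambda$ is dominant, and let $w\in W'$ be the longest element. Then $w\Re\lambda=-\Re\lambda$, so $p\in S(\mu,w)$.

The sheet $S(\mu,1)$ is contained in $\Uc$ by (C2). We join $p$ to it within $\Uc$ by induction on $\dim E_w^-$. Assume $w\ne1$. After a small deformation, $p$ is regular and $\Re\lambda$ lies in an alcove of $\Delta_w$, which is unitary by \eqref{levi}. By Lemma~\ref{alcove} we can move $\Re\lambda$ through this alcove to an interior point of a facet contained in $\alpha^\perp$, for some $\alpha\in\Delta_w$. The representation is irreducible along the whole path, including its end point, so the path lies in $\Uc$ by \eqref{deform}. The end point belongs to $S(\mu,ws_\alpha)$, and $\dim E^-_{ws_\alpha}<\dim E_w^-$.
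\end{proof}

\begin{proof}[Proof of Proposition~\ref{graph}]
Step 1: \emph{The set $Y(\widehat H)$.}
Proposition~\ref{top} gives $d(\widehat H)=r$. It also gives $Y(\widehat H)\subseteq I(\Uc)$, since the lowest $K$-type of $I(p)$ has multiplicity one. Conversely, let $p\in\Uc$. In a sheet through $p$, choose a direction with trivial stabilizer in $W$. A sufficiently small $r$-simplex with vertex $p$, inside a narrow cone around that direction, lies in $\Uc$ and meets each $W$-orbit at most once. By (C1) and Lemma~\ref{limits}, its image is a closed $r$-cube containing $I(p)$.

Repeated use of (C3) shows that every $\JH(p)$ contains an irreducible principal series. Together with Lemma~\ref{limits}, this proves the last assertion of the proposition.

Step 2: \emph{The regions.}
The image of a path in $\Uc$ belongs to $\ClH(\widehat H)$ by Lemma~\ref{limits}. So each $\Omega_\mu$ lies in one region, by Lemma~\ref{connected}. Conversely, let $F\in\ClH(\widehat H)$ be contained in $Y(\widehat H)$, and let $I(\mu_j,\lambda_j)\to x$ in $F$. Along a subsequence, $(\mu_j,\lambda_j)$ converges to some $(\mu,\lambda)$. As $F$ is closed and Hausdorff, $\JH(\mu,\lambda)=\{x\}$, so $x\in\Omega_\mu$. Thus the orbit $W\mu$ is locally constant, hence constant, on $F$.

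Step 3: \emph{If $\alpha\perp\mu$, then $\Omega_\mu\to\Omega_{\mu+\alpha}$.}
Let $\xi\in\alpha^\perp$ be orthogonal to no root other than $\pm\alpha$. By \eqref{levi}, $(\mu,t\alpha/2+\ie\xi)\in\Uc$ for $0<t<1$. Letting $t\to1$ and using (C3), we get $I(\mu+\alpha,\ie\xi)\in\overline{\Omega_\mu}\cap\Omega_{\mu+\alpha}$. When $\xi$ runs over a small cube in $\alpha^\perp$, these points form an $(r-1)$-cube.

Step 4: \emph{There are no other arrows.}
Call a point $(\mu,\lambda)\in S(\mu,w)$ a \emph{generic wall point} if it is regular and, for some $\alpha\in\Delta_w$,
\begin{itemize}
\item $k:=\langle\lambda,\alpha^\vee\rangle$ is a positive integer, and $\Re\lambda$ lies on no other hyperplane of $\Delta_w$;
\item $\lambda^--u\lambda^-\notin\Lambda$ for all $u\in W\setminus\{1,s_\alpha\}$.
\end{itemize}
The other reducible points of the sheet lie in countably many affine subspaces of dimension at most $r-2$. Indeed, for a root outside $\Delta_w$, (C2) imposes a nontrivial condition on both $\Re\lambda$ and $\Im\lambda$. For $\alpha\in\Delta_w$, the wall $\langle\lambda,\alpha^\vee\rangle=k$ in the sheet is a translate of a real form of $(\alpha^\perp)_\CC$, so $1-u$ is nonconstant on it unless $u\in\{1,s_\alpha\}$.

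Suppose $\Omega_\mu\to\Omega_{\mu'}$. By Lemma~\ref{limits}, every point of $\overline{\Omega_\mu}\cap\Omega_{\mu'}$ belongs to $\JH(p)$ for a reducible point $p$ in the closure of some $\Uc\cap S(\mu,w)$. By Lemma~\ref{dim}, there is a point $I(p')\in\overline{\Omega_\mu}\cap\Omega_{\mu'}$ for which $p=(\mu,\lambda)$ is a generic wall point. By \eqref{levi}, $\Re\lambda$ then lies on a facet of a unitary alcove of $\Delta_w$. Hence $k=1$ by Lemma~\ref{alcove}.

The representations $I(p')$ and $I(p)$ have the same infinitesimal character. After conjugation, $p'$ therefore corresponds to a pair $(\lambda^+,u\lambda^-)$ with $\lambda^+-u\lambda^-\in\Lambda$. Genericity gives $u\in\{1,s_\alpha\}$, and $u\ne1$ since $I(p')$ is irreducible. Thus $\mu'\in W(\mu+\alpha)$.
\end{proof}

\section{Rigidity of the central-firing graph}\label{sect:comb}

Let $\Delta$ be a root system of rank $r\ge1$, with root lattice $Q$ and weight lattice $P$, and let $Q\subseteq\Lambda\subseteq P$. We identify the vertices of $\Gamma(\Delta,\Lambda)$ with dominant weights. Let $2\rho\in Q$ be the sum of the positive roots. A \emph{sink} is a vertex without successors, that is, a regular weight.

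\begin{proposition}\label{comb}
Every vertex of $\Gamma(\Delta,\Lambda)$ has at most $r$ predecessors, and $2\rho$ is the only sink with $r$ predecessors. The isomorphism class of the directed graph $\Gamma(\Delta,\Lambda)$ determines that of $\Delta$.
\end{proposition}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots. The \emph{labels} of a dominant weight $\mu$ are the integers $\langle\mu,\alpha_i^\vee\rangle$. Let $J_k$ be the set of nodes with label $k$, and let $\Phi_2$ be the set of coroots with value $2$ at $\mu$. The predecessors of $\mu$ are the orbits $W(\mu-\gamma)$ with $\gamma^\vee\in\Phi_2$. Their number is therefore at most
\[
N(\mu):=|\Phi_2/W_\mu| ,
\]
where $W_\mu$ is the stabilizer of $\mu$. Let $D(\mu)$ be the undirected graph on the predecessors of $\mu$ in which two of them are joined if they have \emph{no} common predecessor.

\begin{lemma}\label{plain}
Assume that $J_1=\emptyset$ and that no node of $J_2$ is adjacent to a node of $J_0$. Then $D(\mu)$ is isomorphic to the subdiagram $J_2$ of the Dynkin diagram, with all bonds made simple. In particular, $D(2\rho)$ is the underlying graph of the Dynkin diagram.
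\end{lemma}

\begin{proof}
The support of a coroot is connected, so $\Phi_2=\{\alpha_j^\vee\mid j\in J_2\}$. The predecessors of $\mu$ are thus the distinct dominant weights $\mu-\alpha_j$ with $j\in J_2$. The weight $\mu-\alpha_j$ has label $0$ at $j$, labels at least $3$ at the neighbours of $j$, and the labels of $\mu$ elsewhere. It again satisfies the hypothesis. Its predecessors are therefore the weights $\mu-\alpha_j-\alpha_l$, where $l\in J_2$ is distinct from $j$ and not adjacent to it. The assertion follows.
\end{proof}

A second vertex is needed to detect multiple bonds. If $\Delta$ is irreducible with a multiple bond, let $\alpha$ be the long and $\beta$ the short simple root of that bond. Let $\kappa$ be the weight with label $0$ at $\alpha$ and label $2$ at every other node. In these types $2P\subseteq Q$, so $\kappa\in Q$.

\begin{lemma}\label{extremal}
Let $\Delta$ be irreducible and $\mu\in P$ dominant. Then $N(\mu)\le r$, with equality only if $\mu=2\rho$, or $\Delta$ has a multiple bond and $\mu=\kappa$. Both of these weights have exactly $r$ predecessors.
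\end{lemma}

\begin{proof}
If $J_0=\emptyset$, then $\Phi_2$ consists of the simple coroots in $J_2$ and the sums of two adjacent simple coroots in $J_1$. Since the diagram is a tree, $N(\mu)<r$ unless $\mu=2\rho$.

In general, choose in each $W_\mu$-orbit in $\Phi_2$ the element $b$ with $(b,\alpha_i^\vee)\le0$ for all $i\in J_0$. Two distinct such elements $b,b'$ of equal length satisfy $(b,b')\le0$. Otherwise $b-b'$ would be a coroot vanishing at $\mu$, and its reflection would interchange them. Positive coroots with pairwise nonpositive inner products are linearly independent. Hence
\begin{equation}\label{length}
\Phi_2\text{ contains at most }r-|J_0|\text{ orbits of each length.}
\end{equation}
This settles the simply laced types.

\emph{Type $C_r$.} The coroots are $\pm e_i\pm e_j$ and $\pm e_i$, and $\mu$ has nonnegative integer coordinates. There is one orbit for each pair $\{x,x+2\}$ of values among the coordinates, one if the value $1$ is repeated, and one if the value $2$ occurs. The odd coordinates, if any, contribute fewer orbits than their number. The even coordinates contribute at most their number, with equality only if they are distinct consecutive even integers including $2$. So equality forces $\mu=(2r,\dots,4,2)=2\rho$ or $\mu=(2r-2,\dots,2,0)=\kappa$.

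\emph{Type $B_r$.} The coroots are $\pm e_i\pm e_j$ and $\pm2e_i$. For half-integer coordinates the orbits correspond to pairs of values $\{x,x+2\}$ or $\{\frac12,\frac32\}$. These form a forest on the set of values, so $N(\mu)<r$. For integer coordinates there is one orbit for each pair $\{x,x+2\}$, one if $1$ occurs, and one more if $1$ is repeated. Now the even coordinates, if any, contribute fewer orbits than their number, and the odd ones at most their number. Equality forces $\mu=(2r-1,\dots,3,1)=2\rho$ or $\mu=(2r-3,\dots,3,1,1)=\kappa$.

\emph{Type $G_2$.} If $\mu\ne0$ is singular, \eqref{length} gives $N(\mu)\le2$, with equality only if both lengths occur in $\Phi_2$. On multiples of the highest long root, the long coroots take values in $3\ZZ$. On $m$ times the highest short root, the short coroots take the values $0,\pm m$. So $\mu$ is twice the highest short root, which is $\kappa$.

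\emph{Type $F_4$.} The number $N(\mu)$ can be computed in the subsystem of coroots with even value at $\mu$. This subsystem has type $F_4$, $B_4$, or $C_3\times A_1$. In the last two cases, the preceding results give $N(\mu)\le4$, and equality would leave the following possibilities:
\[
\begin{array}{lll}
B_4: & \Delta^\vee=\{\pm e_i\pm e_j,\ \pm e_i,\ \frac12\sum\pm e_i\}, & \mu=(8,6,4,2)\text{ or }(6,4,2,0);\\[2pt]
C_3\times A_1: & \Delta^\vee=\{\pm e_i\pm e_j,\ \pm2e_i,\ \sum\pm e_i\}, & \mu=(5,3,1,1)\text{ or }(3,1,1,1).
\end{array}
\]
Each of these weights is even on all of $\Delta^\vee$, which is a contradiction.

So assume that all labels are even, $J_0\ne\emptyset$, and $N(\mu)\ge4$. For $j\in J_2$, let $D_j$ be the component of $j$ in the subdiagram $J_0\cup\{j\}$. Every element of $\Phi_2$ is supported in some $D_j$. By \eqref{length}, $D_j$ contributes at most two orbits, and two only if it contains the double bond. Hence $|J_2|\ge2$. If $|J_0|=2$, the labels must be $(2,0,0,2)$. But the weight $(2,0,0)$ of type $B_3$ contributes only one orbit, so this is impossible. Thus $|J_0|=1$, $|J_2|=3$, and exactly one $D_j$, of type $B_2$, contributes two orbits. It follows that $\mu=\kappa$ and $N(\mu)=4$.

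It remains to count predecessors. For $2\rho$ use Lemma~\ref{plain}. In type $G_2$, the predecessors of $\kappa$ are the highest long and the highest short root. For a double bond they are the $r$ distinct dominant weights
\begin{equation}\label{preds}
\kappa-\alpha_j\quad(\alpha_j\ne\alpha),\qquad\kappa-\alpha-2\beta .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comb}]
The graph $\Gamma(\Delta,P)$ is the Cartesian product of the graphs of the irreducible components of $\Delta$. The graph $\Gamma(\Delta,\Lambda)$ is a union of connected components of it, and contains all dominant weights in $Q$. So Lemma~\ref{extremal} proves the first assertion. The graph thus determines $r$, the vertex $2\rho$, and by Lemma~\ref{plain} the underlying graph of the Dynkin diagram. It remains to find the components of $\Delta$ with a multiple bond.

By Lemma~\ref{extremal}, these components $\Delta'$ correspond bijectively to the vertices $v$ with $r$ predecessors and exactly one successor. Namely, $v$ equals $\kappa$ on $\Delta'$ and $2\rho$ on the other components. We recover the type of $\Delta'$ from $v$.

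Consider an arrow between two predecessors of $v$. An arrow changes only one component, and $2\rho-\alpha_j$ has $2\rho$ as its only successor. So both predecessors differ from $v$ on $\Delta'$. Along an arrow $\mu\to\mu+\gamma$, the squared length increases by $|\gamma|^2$. In type $G_2$ the squared lengths of the two predecessors differ by $2|\beta|^2$, so there is no such arrow.

For a double bond, the predecessors of $\kappa$ have squared length $|\kappa|^2-|\beta|^2$ or $|\kappa|^2-2|\beta|^2$. The source of the arrow must be of the second kind and orthogonal to a short root. In \eqref{preds}, only $\kappa-\alpha-2\beta$ has both properties. Hence there is exactly one such arrow, namely
\[
u:=v-\alpha-2\beta\ \longrightarrow\ u':=v-\beta .
\]
We have thus recognized $G_2$, and in the other cases we have located $u$ and $u'$.

The weight $u$ has label $0$ at $\alpha$ and $\beta$, labels at least $3$ at their other neighbours, and label $2$ elsewhere. Let $m$ be the rank of $\Delta'$. By Lemma~\ref{plain}, $D(u)$ is obtained from $D(2\rho)$ by replacing one path with $m$ vertices by a shorter path. The shorter path is empty in types $B_2$ and $F_4$, and has $m-3$ vertices in types $B_m$ and $C_m$ with $m\ge3$. Comparing $D(u)$ with $D(2\rho)$ therefore determines $m$ and recognizes $F_4$.

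Finally, let $m\ge3$. In type $B_m$, the $\Delta'$-component of $u'$ is $(2m-3,\dots,3,1,0)$, which has $m-1$ predecessors. In type $C_m$ it is $(2m-2,\dots,4,1,1)$, which has $m-2$. So $u'$ has $r-1$ predecessors in the first case and $r-2$ in the second.
\end{proof}

\section{Lie groups with the dual of a complex group}\label{sect:recog}

Here $H$ is a connected complex semisimple Lie group of rank $r\ge1$. We prove Step~3 of the Introduction in a form that also serves for locally compact groups.

\begin{proposition}\label{recog}
Let $G$ be a connected Lie group. If $\widehat G$ is homeomorphic to a clopen subset of $\widehat H$ containing $\Omega_{2\rho}$, then $G$ is a complex semisimple Lie group.
\end{proposition}

The group $H$ is liminary, so $\widehat H$ is $T_1$. Moreover, a sequence in $\widehat H$ has only finitely many limits, since $\chi$ is continuous with finite fibres. We first use these two properties to control the radical. The deformation of induced representations in the next proof follows \cite[Sects.~3 and~6]{BB25}.

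\begin{lemma}\label{radical}
Let $G$ be a connected Lie group with radical $R$ and largest central torus $T$. If $\widehat G$ is $T_1$ and every sequence in $\widehat G$ has finitely many limits, then $[G,R]\subseteq T$.
\end{lemma}

\begin{proof}
The hypotheses pass to quotients, and $G/T$ has no nontrivial normal torus. So we may assume that $T$ is trivial, and then the nilradical is 1-connected. Suppose $[\gg,\rg]\ne0$. Dividing by a maximal ideal of $\gg$ properly contained in $[\gg,\rg]$, we may assume that $V:=[G,R]$ is a closed vector subgroup on which $G$ acts irreducibly.

Fix $\xi\in V^*\setminus\{0\}$, with stabilizer $G_\xi$. Let $\tau$ be an irreducible representation weakly contained in the regular representation of $G_\xi/V$. By continuity of induction \cite{Fe62}, $\Ind_V^{G_\xi}\ee^{\ie t\xi}$ converges to that regular representation as $t\to0$. So there are $\tau_j\to\tau$ in $\widehat{G_\xi}$ such that $V$ acts in $\tau_j$ by $\ee^{\ie t_j\xi}$, with $t_j\ne0$.

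Case 1: $V$ is central. Then $V\simeq\RR$ and $G_\xi=G$. By complete reducibility a Levi subalgebra commutes with $\rg$, so $\rg$ is not abelian. Choose $X\in\rg$ outside the centre of $\rg$. Then $c(g):=\xi([\exp X,g])$ defines a homomorphism $G\to\RR$ which is nonzero on $R$. Conjugation by $\exp(sX/t_j)$ shows that $\tau_j\simeq\tau_j\otimes\ee^{\ie sc}$ for all $s\in\RR$. Hence every $\tau\otimes\ee^{\ie sc}$ is a limit of $(\tau_j)$. These limits are distinct, because $R$ acts by scalars in $\tau$. This contradicts the hypothesis.

Case 2: $V$ is not central. By the theorem of Moore and Rosenberg \cite{MR76}, a connected Lie group with $T_1$ primitive ideal space is of type R on its radical: all eigenvalues of its adjoint action on $\rg$ have modulus one. Thus $\gg=\gg_1\oplus\bg$, where $\gg_1$ is semisimple, $\rg\subseteq\bg$, and $\bg/\rg$ is compact. Since $R$ is central modulo $V$, it also follows that $G$ acts on $V$ through a compact group.

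The quotient of $G$ by the centralizer of $\bg$ is amenable. The group $V$ embeds in it as a closed subgroup, since it acts faithfully and unipotently on $\bg$. We may therefore carry out the above construction in that quotient, with $\tau$ trivial. The representations $\Ind_{G_\xi}^G\tau_j$ are irreducible by Mackey's theorem, and they converge to every irreducible summand of $L^2(G/G_\xi)$. There are infinitely many inequivalent summands, as $G/G_\xi$ is a homogeneous space of positive dimension of a compact group. This is again a contradiction.
\end{proof}

\begin{lemma}\label{twist}
In the above notation, assume $[G,R]\subseteq T$. Then $G/T$ is reductive, and $\widehat G$ is a disjoint union of clopen sets $X_\zeta$ for $\zeta\in\widehat T$, with $X_1=\widehat{G/T}$. Each $X_\zeta$ is homeomorphic to a clopen subset of the dual of a reductive group $G_\zeta$ which has the same Levi subalgebra as $G$ and satisfies $n(G_\zeta)\le n(G/T)$.
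\end{lemma}

\begin{proof}
The group $R/T$ is central in $G/T$, and it is a vector group by maximality of $T$. A Levi subalgebra commutes with $\rg$ by complete reducibility. Let $X_\zeta$ be the set of representations in which $T$ acts by $\zeta$. For $\zeta\ne1$, divide by $\ker\zeta$, so that $T$ becomes a circle and $\zeta$ is faithful.

The Lie bracket induces an alternating form on $R/T$. Let $U$ be a complement to its kernel, $\widetilde U\subseteq R$ the preimage of $U$, and $G_\zeta$ the centralizer of $\widetilde U$. Then $G$ is the central product of $G_\zeta$ and $\widetilde U$ over $T$, and $G/T=(G_\zeta/T)\times U$. So $G_\zeta$ is reductive and $n(G_\zeta)=n(G/T)-\dim U$. By the Stone--von Neumann theorem, the $\zeta$-summand of $C^*(G)$ is the $\zeta$-summand of $C^*(G_\zeta)$ tensored with an algebra of compact operators.
\end{proof}

\begin{lemma}\label{realforms}
Let $G$ be a reductive group with $n(G)=r$ whose dual is homeomorphic to a clopen subset of $\widehat H$. Then every noncompact simple ideal of $\gg$ admits a complex structure.
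\end{lemma}

\begin{proof}
Suppose not. By the table of restricted root multiplicities \cite[Ch.~X]{He78}, there is a simple restricted root $\alpha$ with
\[
m:=\dim\gg_\alpha+\dim\gg_{2\alpha}\ne2 .
\]
Let $L$ be the centralizer of $\ker\alpha\subseteq\ag$, and denote its principal series by $I_L(p)$. Then $L=ML'A$, where $L'$ is the simple analytic subgroup of real rank one generated by $\gg_{\pm\alpha}$. With $K_L:=K\cap L$, the space $K_L/M$ is the sphere $S^m$.

Step 1: \emph{We produce a point of $Y(\widehat G)$ at the end of a complementary series.}

For $\eta\in\Cc$ near $1$, consider the principal series $I_L(\eta|_M,t\alpha)|_{L'}$ of $L'$. It is irreducible and unitarizable for $0<t<t(\eta)$ and reducible at $t(\eta)$, where $t(\eta)$ is positive and continuous in $\eta$. Indeed, if $\mathfrak l'$ is not of the form $\mathfrak{su}(l,1)$, then $\mathfrak k\cap\mathfrak l'$ is semisimple, so this is the spherical complementary series \cite{Ko69} for every $\eta$. For $\mathfrak{su}(l,1)$ with $l\ge1$, the interval is $|\nu|<l-|s|$ in the standard coordinates, where $s$ is the parameter of $\eta|_{K\cap L'}$ (\cite{Pu64}, \cite{Kr73}). The invariant inner product is unique up to a scalar, so it is preserved by $M$.

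By unitary induction, $I(p)$ is unitarizable for all $p$ in the $r$-dimensional manifold
\[
O:=\{(\eta|_M,\,t\alpha+\ie\xi)\mid\eta\text{ near }1,\ 0<t<t(\eta),\ \xi\in\alpha^\perp\}.
\]
Let $J(p)$ be its irreducible summand containing the $K$-type $\eta$, which has multiplicity one. The corresponding matrix coefficient is continuous in $p$, so $J\colon O\to\widehat G$ is continuous. By \eqref{pieces} and Baire's theorem, every nonempty open subset of $O$ contains an $r$-cube on which $\chi$ is injective, and $J$ embeds that cube. Apply Proposition~\ref{top}(ii) to its image, once for $G$ and once for $H$. In view of Proposition~\ref{graph}, we obtain a point $p$ of the cube for which $I(p)=J(p)$ is irreducible and corresponds to a point of $Y(\widehat H)$.

Such points are thus dense in $O$. Let them converge to $p_0:=(1,t(1)\alpha+\ie\xi)$, where $\xi\in\alpha^\perp$ has centralizer exactly $L$. The last assertion of Proposition~\ref{graph}, together with Lemma~\ref{limits} and Remark~\ref{clopen}, gives a point $x\in\JH(p_0)\cap Y(\widehat G)$.

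Step 2: \emph{No such point exists.}

By Proposition~\ref{top}(iii), $\JH(p')=\{x\}$ for some $p'=(\sigma,\nu)$. The centre acts trivially in $x$, so we may now replace $G$ by the linear group $G/Z$. Lowest $K$-types of principal series have multiplicity one \cite{Vo79}, so $I(p')=x$. Comparing infinitesimal characters, and conjugating $p'$ by the restricted Weyl group, we may assume $\Im\nu=\xi$. By Remark~\ref{reduction}, $I_L(p')$ is then a composition factor of the reducible representation $I_L(p_0)$. In particular,
\begin{equation}\label{Ktypes}
\Ind_M^{K_L}\sigma\text{ is equivalent to a proper subrepresentation of }\Ind_M^{K_L}1 .
\end{equation}
So $\sigma$ is nontrivial. By Weyl's law, the eigenvalue counting function of the Casimir operator on $\Ind_M^{K_L}\sigma$ is asymptotic to $\dim\sigma$ times that on $\Ind_M^{K_L}1$. Hence $\dim\sigma=1$.

We claim that $\sigma$ extends to a character of $K_L$. The character group of a compact Lie group $F$ is naturally $H^2(BF,\ZZ)$, and the map of classifying spaces $BM\to BK_L$ has fibre $S^m$. For $m\ge3$ it induces an isomorphism on $H^2$, which proves the claim. For $m=1$, the group $K_L$ acts on the circle through a subgroup of $\mathrm O(2)$, and $\sigma$ is trivial on the kernel of this action by \eqref{Ktypes}. So $\sigma$ is the restriction of the determinant.

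By Frobenius reciprocity, the extended character occurs in $\Ind_M^{K_L}\sigma$ but not in $\Ind_M^{K_L}1$. This contradicts \eqref{Ktypes}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{recog}]
We have $d(\widehat G)=r$. By Remark~\ref{clopen} and Propositions \ref{graph} and~\ref{comb}, the graph $\Gamma(\widehat G)$ has exactly one sink with $r$ predecessors.

Lemma~\ref{radical} gives $[G,R]\subseteq T$. Lemma~\ref{twist} and Proposition~\ref{top}(i) then give $r=n(G/T)$, so Lemma~\ref{realforms} applies to $G/T$. Thus $\gg=\gg_1\oplus\bg$, where $\gg_1$ is complex semisimple, say of rank $r_1$, and $\bg$ is the direct sum of $\rg$ and a compact semisimple ideal. Let $G_1$ and $B$ be the corresponding analytic subgroups. Since $G_1$ has finite centre, $G_1\times B\to G$ is a finite covering. So $\widehat G$ is clopen in $\widehat{G_1}\times\widehat B$, and $r=r_1+q$ with $q:=\dim R/T$.

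By Lemma~\ref{twist} applied to $B$, the space $\widehat B$ is a disjoint union of Euclidean spaces of dimension at most $q$. Moreover, $\widehat{G_1}\times\RR^q$ is clopen in the dual of $G_1\times(\CC^\times)^q$. Propositions \ref{graph} and~\ref{comb} therefore show that every vertex of $\Gamma(\widehat G)$ has at most $r_1$ predecessors. Hence $q=0$, and $B$ is compact.

Now $\widehat G$ contains the clopen set $\widehat{G_1/Z(G_1)}\times\widehat{B/(B\cap G_1)}$. Each point of the second factor gives a sink with $r$ predecessors. So the connected group $B$ equals the finite group $B\cap G_1$. Thus $B$ is trivial and $G=G_1$.
\end{proof}

\section{Proof of the main theorem and open problems}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $H$ is nontrivial, and we identify $\widehat G$ with $\widehat H$.

Step 1: By \cite{Li72}, every irreducible unitary representation of $G$ factors through a Lie quotient $G/C$ with $C$ compact. Choose such a $C$ for some point of $\Omega_{2\rho}$. Let $C'\subseteq C$ be any compact normal subgroup of $G$ for which $G/C'$ is a Lie group. Then $\widehat{G/C'}$ is clopen in $\widehat G$, so it contains the connected set $\Omega_{2\rho}$. By Proposition~\ref{recog}, $G/C'$ is complex semisimple.

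Step 2: The compact normal subgroup $C/C'$ of $G/C'$ is therefore finite, of order at most $|\pi_1(G/C)|<\infty$. The subgroups $C'$ form a downward directed family with trivial intersection, so one of them is trivial. Thus $G$ is a complex semisimple Lie group.

Step 3: By Proposition~\ref{graph}, the central-firing graphs of $G$ and $H$ are isomorphic. By Proposition~\ref{comb}, so are their root systems. Hence $\gg\simeq\hg$.
\end{proof}

Corollary~\ref{cor} follows, since Morita equivalent $C^*$-algebras have homeomorphic spectra and a 1-connected Lie group is determined by its Lie algebra.

For a real semisimple group with finite centre, Proposition~\ref{top} shows that the dual determines the real rank. We do not know whether it determines the Lie algebra when there are no compact factors. The proof of Lemma~\ref{realforms} suggests that pieces of lower dimension would have to be taken into account.

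\begin{problem}
Are two connected noncompact simple real Lie groups with homeomorphic unitary duals locally isomorphic? Is this true at least when their full group $C^*$-algebras are isomorphic?
\end{problem}

\end{document}
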